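\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\hil}{\mathcal{H}}
\newcommand{\free}{{\mathbb{F}_d}}

\begin{document}

\title[Positive definite functions and $\ell_p$-completions]
{A short proof of Okayasu's theorem on $\ell_p$-completions of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05; Secondary 22D25, 43A35}


\keywords{Exotic group $C^*$-algebras, free groups, positive definite
functions, Haagerup's inequality}

\begin{abstract}
For $2\leq p<\infty$, Okayasu determined which positive definite functions on
a free group extend to the group $C^*$-algebra associated with $\ell_p$. We
give a short, self-contained proof. The main estimate follows from one
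application of H\"older's inequality and one of the Cauchy--Schwarz inequality,
which together show that a certain finite constant is at most its own square
root. No convolution powers, spectral radius formula or interpolation are used,
and Haagerup's inequality is obtained as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Brown and Guentner \cite{bg} attach a $C^*$-algebra $C^*_{\ell_p}(\Gamma)$ to a
countable discrete group $\Gamma$ by completing the group ring with respect to
the unitary representations whose matrix coefficients are $p$-summable on a
dense subspace. This gives the reduced group $C^*$-algebra for $p\leq 2$ and
the full one for $p=\infty$. For the free group $\free$ and $2\leq p<\infty$,
Okayasu \cite[Theorem 3.4]{ok} showed that a positive definite function extends
to $C^*_{\ell_p}(\free)$ exactly when its $\ell_p$-norm on the sphere of radius
$k$ grows at most linearly in $k$, and he gave two further equivalent
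conditions. The case $p=2$ is due to Haagerup \cite[Theorem 3.1]{ha}. It follows
that the completions for different $p\in[2,\infty]$ are all distinct.

The difficulty of the theorem lies in one inequality. If $f$ is supported on
the words of length $k$ and $1/p+1/q=1$, then the norm of $f$ in
$C^*_{\ell_p}(\free)$ is at most $k+1$ times its $\ell_q$-norm. Okayasu proves
this in three lemmas. He estimates the convolution of functions supported on two
arbitrary spheres, sums these estimates to control all convolution powers of
$f^**f$ in $\ell_q$, and passes to the $C^*$-norm by a spectral radius formula
of Cowling, Haagerup and Howe \cite{chh}. Samei and Wiersma \cite{sw} later
found an approach that covers many more groups. It retains the formula from
\cite{chh}, takes the rapid decay property (for $\free$, Haagerup's inequality
\cite[Lemma 1.4]{ha}) as an input, and reaches $\ell_q$ by complex
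interpolation. Haagerup's inequality has itself recently been reproved by
interpolation \cite{de}.

The purpose of this note is to prove the theorem without these tools. Let
$\varphi$ be the diagonal coefficient of a unit vector $\xi$ in a unitary
representation $\pi$, and suppose that $\varphi$ is $p$-summable. Let $M$ be
the least constant such that the $\ell_p$-norm of $\varphi$ on the sphere of
radius $k$ is at most $M(k+1)$ for all $k$. We expand $\|\pi(f)\xi\|^2$ once,
and the identity
\[
1+3+\dots+(2k+1)=(k+1)^2
\]
shows that the same bound holds with $\sqrt M$ in place of $M$. Hence $M\leq1$,
and the inequality follows with Okayasu's constant $k+1$.

Sorting pairs of words by the amount of cancellation is Haagerup's idea
\cite[Lemma 1.3]{ha}, and it is combined with H\"older's inequality in
\cite[Lemma 3.1]{ok}. Bounding a finite constant by its own square root is a
familiar device from $TT^*$ arguments. Our contribution is to apply that device
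to $M$, where it replaces both the convolution estimates for general pairs of
spheres and the passage to high powers. The short deduction of the theorem from
the inequality follows \cite{ha} and \cite{ok}, and is included in full.

\section{Preliminaries}

We write $c_c(\Gamma)$ for the convolution $*$-algebra of finitely supported
functions on a countable discrete group $\Gamma$, and $|\cdot|_p$ for the norm
of $\ell_p(\Gamma)$. For a unitary representation $\pi$ on $\hil$, put
$\pi(f)=\sum_s f(s)\pi(s)$ and $\pi_{\xi,\eta}(s)=\langle\pi(s)\xi,\eta\rangle$.
As in \cite{bg}, $\pi$ is an \emph{$\ell_p$-representation} if
$\pi_{\xi,\eta}\in\ell_p(\Gamma)$ for all $\xi,\eta$ in some dense subspace
$\hil_0\subset\hil$, and $C^*_{\ell_p}(\Gamma)$ is the completion of
$c_c(\Gamma)$ in the norm
\[
\|f\|_{\ell_p}=\sup\{\|\pi(f)\| : \pi\text{ is an $\ell_p$-representation}\}.
\]

A function $\varphi$ on $\Gamma$ defines the functional
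$\omega_\varphi(f)=\sum_s f(s)\varphi(s)$ on $c_c(\Gamma)$. It is
\emph{positive definite} if the kernel $\varphi(s^{-1}t)$ is positive
semidefinite, that is, if $\omega_\varphi(f^**f)\geq0$ for all $f$. We say that
such a $\varphi$ \emph{extends to} $C^*_{\ell_p}(\Gamma)$ if $\omega_\varphi$
extends to a positive linear functional on it. This is equivalent to
\begin{equation}\label{ext}
|\omega_\varphi(f)|\leq\varphi(e)\|f\|_{\ell_p}
\qquad\text{for all }f\in c_c(\Gamma).
\end{equation}
Indeed, a positive functional attains its norm at the unit. Conversely, a
bounded extension is positive because the elements $f^**f$ are dense in the
positive cone.

Every positive definite $\varphi\in\ell_p(\Gamma)$ satisfies \eqref{ext}. To
see this, write $\varphi=\pi_{\xi,\xi}$ by the GNS construction, with $\xi$
cyclic and $\|\xi\|^2=\varphi(e)$. The coefficient of the pair $\pi(t)\xi$,
$\pi(u)\xi$ is the translate $s\mapsto\varphi(u^{-1}st)$, so $\pi$ is an
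$\ell_p$-representation.

\section{Positive definite functions on a free group}

Fix $2\leq p<\infty$, and define $q\in(1,2]$ by $1/p+1/q=1$. Elements of the
free group $\free$ of rank $d\geq2$ are identified with reduced words, and
$|s|$ is the length of $s$. Let $W_k$ be the set of words of length $k$ and
$\chi_k$ its indicator function. By $\ell_p$--$\ell_q$ duality, every function
$\varphi$ on $\free$ satisfies
\begin{equation}\label{dual}
|\varphi\chi_k|_p
=\sup\{|\omega_\varphi(f)| : \operatorname{supp}f\subset W_k,\ |f|_q=1\}.
\end{equation}

The first lemma is the inequality of \cite[Lemma 3.3]{ok}. Its proof is the new
part of this note.

\begin{lemma}\label{main}
If $f$ is supported on $W_k$, then $\|f\|_{\ell_p}\leq(k+1)|f|_q$.
\end{lemma}

\begin{proof}
Let $\pi$ be an $\ell_p$-representation with dense subspace $\hil_0$, let
$\xi\in\hil_0$ be a unit vector, and put $\varphi=\pi_{\xi,\xi}$. Then
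\[
M=\sup_{n\geq0}\frac{|\varphi\chi_n|_p}{n+1}\leq|\varphi|_p<\infty.
\]

Take any $k\geq0$ and any $f$ supported on $W_k$ with $|f|_q=1$. For a word $v$
of length $k-j$, where $0\leq j\leq k$, let $m(v)$ be the sum of $|f(s)|^q$ over
the words $s\in W_k$ that begin with $v$. Thus $\sum_{v\in W_{k-j}}m(v)=1$ for
each $j$. Let $P_v$ be the set of pairs $(s,t)\in W_k\times W_k$ whose longest
common prefix is $v$. If $(s,t)=(vx,vy)\in P_v$, then $s^{-1}t=x^{-1}y$ is a
reduced word of length $2j$, and its two halves determine $x$ and $y$. So
$(s,t)\mapsto s^{-1}t$ maps $P_v$ injectively into $W_{2j}$, and H\"older's
inequality gives
\[
\Bigl|\sum_{(s,t)\in P_v}\overline{f(s)}f(t)\varphi(s^{-1}t)\Bigr|
\leq m(v)^{2/q}\,|\varphi\chi_{2j}|_p\leq m(v)\,M(2j+1),
\]
since $m(v)\leq1$ and $q\leq2$. The sets $P_v$ partition $W_k\times W_k$, so
summing over $v$ yields
\begin{equation}\label{square}
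\|\pi(f)\xi\|^2=\sum_{s,t\in W_k}\overline{f(s)}f(t)\varphi(s^{-1}t)
\leq M\sum_{j=0}^k(2j+1)=M(k+1)^2.
\end{equation}

Now $|\omega_\varphi(f)|=|\langle\pi(f)\xi,\xi\rangle|\leq\|\pi(f)\xi\|$. By
\eqref{dual} and \eqref{square}, we get $|\varphi\chi_k|_p\leq\sqrt M\,(k+1)$
for every $k$, that is, $M\leq\sqrt M$. As $M$ is finite, $M\leq1$. Therefore
\eqref{square} gives $\|\pi(f)\xi\|\leq k+1$ for every unit vector
$\xi\in\hil_0$, and $\|\pi(f)\|\leq k+1$ by density.
\end{proof}

For $0<\alpha<1$, let $\varphi_\alpha(s)=\alpha^{|s|}$. The next lemma is due to
Haagerup \cite[Lemma 1.2]{ha}, and we recall a standard proof.

\begin{lemma}\label{schur}
If $\varphi$ is positive definite on $\free$, then so is
$\varphi\varphi_\alpha$.
\end{lemma}

\begin{proof}
Let $c(s,t)$ be the number of nonempty common prefixes of $s$ and $t$. This
kernel is positive semidefinite, being the inner product of the indicator
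functions of the two sets of nonempty prefixes. Since
$|s^{-1}t|=|s|+|t|-2c(s,t)$, we have
\[
(\varphi\varphi_\alpha)(s^{-1}t)=\alpha^{|s|}\alpha^{|t|}\,\varphi(s^{-1}t)
\sum_{n=0}^\infty\frac{(2\log(1/\alpha))^n}{n!}\,c(s,t)^n,
\]
which is positive semidefinite by Schur's product theorem.
\end{proof}

\begin{theorem}[Okayasu]\label{posdef}
For $2\leq p<\infty$ and a positive definite function $\varphi$ on $\free$, the
following are equivalent:
\begin{enumerate}
\item $\varphi$ extends to a positive linear functional on
$C^*_{\ell_p}(\free)$;
\item $\sup_{k\geq0}\,(k+1)^{-1}|\varphi\chi_k|_p<\infty$;
\item $s\mapsto\varphi(s)(1+|s|)^{-1-2/p}$ is in $\ell_p(\free)$;
\item $\varphi\varphi_\alpha\in\ell_p(\free)$ for every $\alpha\in(0,1)$.
\end{enumerate}
When they hold, the supremum in {\rm(2)} equals $\varphi(e)$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): By \eqref{dual}, \eqref{ext} and Lemma \ref{main}, we have
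$|\varphi\chi_k|_p\leq(k+1)\varphi(e)$. Equality holds for $k=0$, which also
proves the last assertion.

(2)$\Rightarrow$(3): The $p$-th power of the $\ell_p$-norm of the function in
(3) is
\[
\sum_{k=0}^\infty\Bigl(\frac{|\varphi\chi_k|_p}{k+1}\Bigr)^p\frac1{(k+1)^2}
<\infty.
\]

(3)$\Rightarrow$(4): The sequence $\alpha^k(1+k)^{1+2/p}$ is bounded.

(4)$\Rightarrow$(1): By Lemma \ref{schur}, $\varphi\varphi_\alpha$ is a positive
definite function in $\ell_p(\free)$, so it satisfies \eqref{ext}:
\[
\Bigl|\sum_s f(s)\varphi(s)\alpha^{|s|}\Bigr|\leq\varphi(e)\|f\|_{\ell_p}
\qquad\text{for all }f\in c_c(\free).
\]
The sum is finite, and letting $\alpha\to1$ gives \eqref{ext} for $\varphi$.
\end{proof}

The main application in \cite{ok} can be read off from condition (2). As noted
in \cite{bg}, the distinctness of the completions was found independently by
Higson and Ozawa.

\begin{corollary}
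The function $\varphi_\alpha$ extends to $C^*_{\ell_p}(\free)$ if and only if
$(2d-1)\alpha^p\leq1$. Consequently, for $2\leq p<r\leq\infty$, the canonical
surjection $C^*_{\ell_r}(\free)\to C^*_{\ell_p}(\free)$ has nonzero kernel.
\end{corollary}

\begin{proof}
The function $\varphi_\alpha$ is positive definite by Lemma \ref{schur}, and
\[
|\varphi_\alpha\chi_k|_p^p=2d(2d-1)^{k-1}\alpha^{pk}\qquad\text{for }k\geq1.
\]
So condition (2) holds exactly when $(2d-1)\alpha^p\leq1$. If
$(2d-1)^{-1/p}<\alpha<(2d-1)^{-1/r}$, then $\varphi_\alpha$ lies in
$\ell_r(\free)$ and hence extends to $C^*_{\ell_r}(\free)$, but it does not
extend to $C^*_{\ell_p}(\free)$.
\end{proof}

\begin{remark}
The left regular representation $\lambda$ is an $\ell_2$-representation, with
$\hil_0=c_c(\free)$. Thus Lemma \ref{main} for $p=2$ contains Haagerup's
inequality $\|\lambda(f)\|\leq(k+1)|f|_2$. For $p>2$, the interpolation method
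of \cite{sw} can be used to lower the factor $k+1$ in Lemma \ref{main} to
$(k+1)^{2/p}$. We do not recover this refinement, and Theorem \ref{posdef} does
not require it.
\end{remark}

\end{document}
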